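\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\CC}{\mathcal{C}}

\title{A Dirac-type theorem for the cycle space of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefetz and Krivelevich showed that if $d$ is a large constant and $n$ is odd, then asymptotically almost surely the Hamilton cycles of the random regular graph $\mathcal{G}_{n,d}$ span its cycle space over $\mathbb{F}_2$. We prove that this survives the adversarial deletion of almost half of the edges at every vertex, and that it extends to all cycle lengths from order $\log n$ upwards. For every fixed $d \geq 4$ there is a constant $K$ such that, asymptotically almost surely, in every spanning subgraph of $\mathcal{G}_{n,d}$ of minimum degree at least $d/2 + \sqrt{d}$, the cycles of any one length $K \log n \leq k \leq n$ span as much of the cycle space as parity allows. In particular, all these subgraphs are Hamiltonian. This sharpens a theorem of Condon, Espuny D\'iaz, Gir\~ao, K\"uhn, and Osthus, which requires minimum degree $(1/2 + \varepsilon) d$ and large $d$.
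\end{abstract}

\section{Introduction}

Identify the sets of edges of a graph $G$ with vectors over $\mathbb{F}_2$. The cycles of $G$ span its \emph{cycle space} $\CC(G)$, and the cycles of length $k$ span a subspace $\CC_k(G)$. Let $\CC^{\mathrm{even}}(G)$ consist of the members of $\CC(G)$ with an even number of edges. The most one can hope for is $\CC_k(G) = \CC(G)$ for odd $k$, and $\CC_k(G) = \CC^{\mathrm{even}}(G)$ for even $k$.

For fixed $k$, this problem was studied in the binomial random graph by DeMarco, Hamm, and Kahn~\cite{DHK} and by Baron and Kahn~\cite{BK}. At the other extreme, when $k$ is the number $n$ of vertices, it asks for a strong form of Hamiltonicity. Following Heinig~\cite{Heinig}, Christoph, Nenadov, and Petrova~\cite{CNP} treated dense, random, and pseudo-random graphs. The sharp results for dense graphs and for binomial random graphs appear in~\cite{HY} and in~\cite{HK1, ZSC}, respectively.

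Hefetz and Krivelevich~\cite{HK2} considered the uniformly random $d$-regular graph $G \sim \mathcal{G}_{n,d}$, where $d$ is a sufficiently large constant. They proved that asymptotically almost surely (a.a.s.) $\CC_n(G) = \CC(G)$ if $n$ is odd and $\CC_{n-1}(G) = \CC(G)$ if $n$ is even, and they asked whether $d \geq 4$ suffices.

Hamiltonicity itself is known to be a \emph{resilient} property of these graphs. Confirming a conjecture of Ben-Shimon, Krivelevich, and Sudakov~\cite{BKS}, Condon, Espuny D\'iaz, Gir\~ao, K\"uhn, and Osthus~\cite{CEGKO} showed that for $d \geq d_0(\varepsilon)$, a.a.s. every spanning subgraph of $\mathcal{G}_{n,d}$ of minimum degree at least $(1/2+\varepsilon)d$ is Hamiltonian. They also asked for bounds that apply to small $d$. Dragani\'c et al.~\cite{DKLMPS} extended the theorem to $(n,d,\lambda)$-graphs in which $d/\lambda$ exceeds a tower-type function of $1/\varepsilon$.

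Our result contains both the two theorems of~\cite{HK2} just quoted and the theorem of~\cite{CEGKO}.

\begin{theorem} \label{th::main}
For every integer $d \geq 4$ there is a constant $K$ such that a.a.s. $G \sim \mathcal{G}_{n,d}$ has the following property. If $\Gamma$ is a spanning subgraph of $G$ with $\delta(\Gamma) \geq d/2 + \sqrt{d}$, and $K \log n \leq k \leq n$, then
$$
\CC_k(\Gamma) = \begin{cases} \CC(\Gamma) & \text{if $k$ is odd,} \\ \CC^{\mathrm{even}}(\Gamma) & \text{if $k$ is even.} \end{cases}
$$
\end{theorem}

The choice $\Gamma = G$ is allowed for every $d \geq 4$, so the question of Hefetz and Krivelevich has a positive answer. As far as we know, even the following consequence is new. It says, for example, that a random $8$-regular graph a.a.s. stays Hamiltonian after the deletion of any matching.

\begin{corollary}
For every fixed $d \geq 4$, a.a.s. every spanning subgraph of $\mathcal{G}_{n,d}$ of minimum degree at least $d/2 + \sqrt{d}$ has cycles of all lengths between $K \log n$ and $n$.
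\end{corollary}

The range of $k$ is optimal up to the value of $K$, since for a small constant $c$ most vertices lie on no cycle shorter than $c \log n$. Minimum degree $\lceil d/2 \rceil$ is not enough, as the bipartite graph given by a maximum cut shows. Our proof uses only three typical properties of $G$, and for graphs with these properties the bound $d/2 + \sqrt{d}$ cannot be lowered by $3$. We do not know whether a term of order $\sqrt{d}$ is needed for $\mathcal{G}_{n,d}$ itself.

Section~\ref{sec::prelim} collects notation and tools and outlines the method. Sections~\ref{sec::factor}--\ref{sec::long} develop its three ingredients, and Section~\ref{sec::span} combines them to prove Theorem~\ref{th::main}. Sharpness and open problems are discussed in Section~\ref{sec::open}.

\section{Preliminaries and tools} \label{sec::prelim}

The degree $d \geq 4$ is fixed, implicit constants may depend on it, and $n$ is large. Logarithms are natural, and inessential rounding is ignored. We write $V = V(G)$ and $\overline{A} = V \setminus A$. For a graph $J$ and possibly intersecting sets $A, B$, let $e_J(A,B)$ count the ordered pairs $(u,v) \in A \times B$ with $uv \in E(J)$. A \emph{$4$-factor} is a $4$-regular spanning subgraph. Put
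$$
g = \frac{\log n}{10 \log (2d)}, \qquad \omega = \lceil (\log n)^{1/20} \rceil, \qquad \lambda = \sqrt{4d-2},
$$
and call a cycle \emph{short} if its length is at most $g$.

\begin{lemma} \label{lem::typical}
There is a constant $\varepsilon > 0$ such that a.a.s. $G \sim \mathcal{G}_{n,d}$ has the following properties.
\begin{enumerate}
\item [\emph{(P1)}] All eigenvalues but the largest have absolute value at most $\lambda$.
\item [\emph{(P2)}] Every set of $s \leq \varepsilon n$ vertices spans at most $1.1 s$ edges.
\item [\emph{(P3)}] No subgraph on at most $3g$ vertices has more edges than vertices, and at most $n^{1/4}$ vertices lie on short cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Friedman's theorem~\cite{Friedman} bounds these eigenvalues by $2\sqrt{d-1} + o(1)$, giving (P1). For the rest we may use the configuration model, in which $j \leq dn/4$ given pairs are all edges with probability at most $(2d/n)^j$. With $j = \lceil 1.1 s \rceil$ and $\varepsilon$ small, (P2) fails with probability at most $\sum_{s \leq \varepsilon n} \binom{n}{s} \binom{s^2}{j} (2d/n)^j \leq \sum_{s \leq \varepsilon n} (O(s/n))^{s/10} = o(1)$.

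A graph with more edges than vertices contains a path whose vertex set spans two further edges. The expected number of such configurations on at most $3g$ vertices is at most $\sum_{s \leq 3g} n^s s^4 (2d/n)^{s+1} = o(1)$. Finally, the expected total length of the short cycles is at most $\sum_{s \leq g} (2d)^s = O(n^{1/10})$.
\end{proof}

From now on $G$ is any $d$-regular graph satisfying (P1)--(P3), and $\Gamma$ is a spanning subgraph of minimum degree at least $\delta := \lceil d/2 + \sqrt{d} \rceil$. Set $\mu = (d + \lambda)/2$, so that $\mu < \delta$. Then
\begin{align}
e_G(A,B) &\leq 1.1 (|A| + |B|) && \text{if } |A| + |B| \leq \varepsilon n, \label{eq::small} \\
e_G(A,B) &\leq \mu \sqrt{|A||B|} && \text{if } |A| + |B| \leq n. \label{eq::large}
\end{align}
The first bound is (P2) applied to $A \cup B$ and $A \cap B$. For the second, let $|A| =\alpha n$ and $|B| = \beta n$. The expander mixing lemma bounds $e_G(A,B)/\sqrt{|A||B|}$ by $d\sqrt{\alpha\beta} + \lambda\sqrt{(1-\alpha)(1-\beta)}$, which is at most $\mu$ by the AM--GM inequality.

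A graph has \emph{edge expansion} $h$ if at least $h|U|$ edges leave every set $U$ containing at most half of its vertices. For such a graph of bounded degree, \emph{Cheeger's inequality} (see~\cite{HLW}) says that every real function $\phi$ on the vertices satisfies
$$
\sum_{uv \in E} (\phi(u) - \phi(v))^2 \geq \Omega(h^2) \min_{c} \sum_v (\phi(v) - c)^2.
$$

\begin{definition}
Let $0 < h \leq 1$. A spanning subgraph $J \subseteq G$ is an \emph{$h$-expander} if its bipartite double cover has edge expansion $h$; that is, if
$$
\partial_J(A,B) := e_J(A, \overline{B}) + e_J(\overline{A}, B) \geq h(|A| + |B|) \quad \text{whenever } |A| + |B| \leq n.
$$
\end{definition}

We have $\partial_J(A,B) \geq \delta(J)(|A| + |B|) - 2 e_G(A,B)$. Hence $\Gamma$ is an $\Omega(1)$-expander by~\eqref{eq::large}. By~\eqref{eq::small}, if $\delta(J) \geq 4$ then only pairs with $|A| + |B| > \varepsilon n$ need to be checked.

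We use the following forms of the Lov\'asz Local Lemma (see~\cite{AS}) and of Tutte's factor theorem.

\begin{lemma} \label{lem::LLL}
Consider finitely many events, each determined by at most $N$ members of a family of independent random variables. If for every variable the events involving it have total probability at most $1/(8N)$, then with positive probability none of the events occurs.
\end{lemma}

\begin{theorem} [\cite{Tutte}] \label{th::Tutte}
A graph $J$ on $V$ has a $4$-factor if, for all disjoint $A, B \subseteq V$, the quantity
$$
\Phi_J(A,B) := 4|A| - 4|B| + e_J(B, \overline{A})
$$
is at least the number of components $C$ of $J - A - B$ with $e_J(C,B)$ odd.
\end{theorem}

The gadget in part (a) below is the \emph{parity switcher} of~\cite{CNP}. The one in part (b) is a variant of the \emph{comparators} of the sorting network method~\cite{HMMP, DMMPS}. Our use of it follows the idea of a Hamilton router; see M\"uyesser~\cite{Muyesser}.

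\begin{observation} \label{obs::switch}
Let $C = v_1 \ldots v_{2c}$ be a cycle. For $2 \leq i \leq c$, let $P_i$ be a path from $v_i$ to $v_{2c+2-i}$, where these paths are disjoint and meet $C$ only at their ends.
\begin{enumerate}
\item [\emph{(a)}] Each of the two perfect matchings of $C$ forms with $P_2, \ldots, P_c$ a path from $v_1$ to $v_{c+1}$.
\item [\emph{(b)}] Each of them forms with $P_3, \ldots, P_c$ two disjoint paths, called \emph{strands}. For one matching the strands join $v_1$ to $v_2$ and $v_{2c}$ to $v_{c+1}$. For the other they join $v_1$ to $v_{2c}$ and $v_2$ to $v_{c+1}$.
\end{enumerate}
\end{observation}

The proof in~\cite{HK2} completes a parity switcher to a Hamilton cycle by means of the theorem of~\cite{DMMPS} on strong expanders. Our graphs expand too weakly for this, and we proceed in four steps.
\begin{enumerate}
\item [(S1)] Find a $4$-factor $Q \subseteq \Gamma$ that is a $(\log n)^{-10}$-expander.
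\item [(S2)] Show that long paths can be added to a suitably isolated subgraph while keeping it isolated.
\item [(S3)] Show that outside such a subgraph, $Q$ has paths of all large lengths, including spanning ones, with prescribed ends.
\item [(S4)] Determine all functions $E \to \mathbb{F}_2$ whose sum is the same on all $k$-cycles.
\end{enumerate}

\section{An expanding $4$-factor} \label{sec::factor}

This section carries out (S1). We first find some $4$-factor, and then improve it at random.

\begin{lemma} \label{lem::fractional}
Let $d \geq 5$. There are an $\Omega(1)$-expander $\Gamma' \subseteq \Gamma$, a constant $\eta > 0$, and weights $x_e \in [\eta, 1-\eta]$ on $E(\Gamma')$ that sum to $4$ at every vertex. Moreover, $\Gamma'$ has a $4$-factor.
\end{lemma}

\begin{proof}
If $d \leq 7$ then $\Gamma = G$, and we take $\Gamma' = G$, $x_e = 4/d$, and $\eta = 1/5$.

Let $d \geq 8$. The short cycles are disjoint by (P3). Delete one edge from each short cycle of $\Gamma$ to get $\Gamma'$. It has minimum degree at least $6$ and has lost $o(n)$ edges, so it is an $\Omega(1)$-expander. Write $a = |A|$ and $b = |B|$. We claim that $\Phi_{\Gamma'}(A,B) = \Omega(a+b)$ when $a + b \leq n$. If $a + b \leq \varepsilon n$, then~\eqref{eq::small} gives $\Phi_{\Gamma'} \geq 4a + 2b - 1.1(a+b)$. Otherwise $\Phi_{\Gamma'} \geq \Phi_\Gamma - o(n)$, and~\eqref{eq::large} gives
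$$
\Phi_\Gamma(A,B) \geq \max \left\{ 4(a-b), \ 4a + (\delta - 4) b - \mu\sqrt{ab} \right\}.
$$
The right-hand side is continuous and homogeneous, so it is enough to see that it is positive. This is clear if $a > b$ or $a = 0$. If $0 < a \leq b$ and $\delta \geq 8$, then $4a + (\delta-4)b \geq \delta\sqrt{ab}$. In the remaining case $d = 8$ and $\delta = 7$, and we use $4a + 3b \geq \sqrt{48ab}$ and $\mu < \sqrt{48}$. This proves the claim.

Both $\Phi_{\Gamma'}$ and $\partial_{\Gamma'}$ are unchanged when $(A,B)$ is replaced with $(\overline{B}, \overline{A})$, and $\partial_{\Gamma'} \leq d(a+b)$. Hence $\Phi_{\Gamma'} \geq \eta \partial_{\Gamma'}$ for all $A, B$, with some constant $0 < \eta < 1/2$. Equivalently,
$$
4|B| - 4|A| \leq (1-\eta) e_{\Gamma'}(B, \overline{A}) - \eta\, e_{\Gamma'}(\overline{B}, A).
$$
By the max-flow min-cut theorem with lower bounds, the double cover of $\Gamma'$ has edge weights in $[\eta, 1-\eta]$ summing to $4$ at every vertex. Let $x_e$ be the average weight of the two lifts of $e$.

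It remains to verify Tutte's condition, for all $d \geq 5$. Let $A, B$ be disjoint. For an edge $e$ leaving a component $C$ of $\Gamma' - A - B$, put $z_e = 1$ if it goes to $B$ and $z_e = 0$ if it goes to $A$. Let $w(C)$ be the sum of $|x_e - z_e|$ over the edges leaving $C$. Summing over adjacent pairs, we have
$$
\Phi_{\Gamma'}(A,B) = \sum_{u \in A,\, v \notin B} x_{uv} + \sum_{u \in B,\, v \notin A} (1 - x_{uv}) \geq \sum_C w(C).
$$
So it suffices to show that $w(C) \geq 1$ when $e_{\Gamma'}(C,B)$ is odd. This holds if at least $1/\eta$ edges leave $C$. For $d \leq 7$ that is always the case, by (P2) and expansion. Otherwise $d \geq 8$, and one side of the cut has bounded size and thus induces a forest. Add up the vertex equations for $x$ on that side, with signs given by a proper $2$-colouring of the forest. We find that some signed sum $\sum \pm x_e$ over the cut is an even integer. The corresponding sum $\sum \pm z_e$ is odd, so $w(C) \geq 1$.
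\end{proof}

The next proof uses the double sampling argument of Vapnik and Chervonenkis (see~\cite{AS}).

\begin{lemma} \label{lem::factor}
The graph $\Gamma$ has a $4$-factor $Q$ that is a $(\log n)^{-10}$-expander.
\end{lemma}

\begin{proof}
For $d = 4$ take $Q = \Gamma$. Otherwise apply Lemma~\ref{lem::fractional}, and let $Q_0$ be a $4$-factor of $\Gamma'$.

We first define a random cycle $Z$ whose edges lie alternately inside and outside $Q_0$. Form a weighted digraph on $V \times \{0,1\}$ as follows. For each ordered pair $(u,v)$ adjacent in $\Gamma'$, include the arc $(u,0) \to (v,1)$ with weight $x_{uv}$ if $uv \notin Q_0$, and the arc $(u,1) \to (v,0)$ with weight $1 - x_{uv}$ if $uv \in Q_0$. In-weight equals out-weight at every vertex, and the underlying graph is the double cover of $\Gamma'$. So the lazy random walk, with transition matrix $M$, has stationary probabilities $\pi(z) = \Theta(1/n)$ and conductance $\Omega(1)$. By the conductance bound for lazy chains~\cite{Mihail},
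$$
M^j(y,z) = \pi(z) + O(e^{-\Omega(j)}).
$$
Choose a closed lazy walk of $t = \log^2 n$ steps with probability proportional to the product of its transition probabilities, and let $Z$ be its projection to $\Gamma'$. The normalising constant is $\operatorname{tr} M^t = 1 + o(1)$. Thus each vertex lies on $Z$ with probability $O(t/n)$, and each arc is the first step with probability $\Theta(1/n)$.

The walk $Z$ is alternating, hence non-backtracking. With probability $1 - o(1)$ it is non-trivial and avoids all short cycles. If it then repeats a vertex, the two visits are more than $g$ steps apart in both directions, and at least $t/2$ steps apart in one. This has probability $O(t^2 (e^{-\Omega(g)} + 1/n)) = o(1)$. We condition on $Z$ being a cycle. It still contains each vertex with probability $O(t/n)$, and it meets any given set of $\Omega(n)$ edges of $\Gamma'$ with probability $\Omega(1)$.

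For a pair $(A,B)$ with $\varepsilon n < |A| + |B| \leq n$, call the set $Y$ of edges of $\Gamma'$ that contribute to $\partial_{\Gamma'}(A,B)$ a \emph{test}. Every test has $\Omega(n)$ edges. Put $m = n/\log^8 n$ and $\tau = n/\log^{10} n$. Suppose, for a contradiction, that every $4$-factor of $\Gamma'$ has at most $\tau$ edges in some test.

Let $Z_1, \ldots, Z_{2m}$ be independent copies of $Z$. Call this sample \emph{sparse} if $\sum_{i<j} |V(Z_i) \cap V(Z_j)| \leq \tau$. The sum has expectation $O(m^2 t^2/n) = o(\tau)$, so the sample is a.a.s. sparse. Obtain a $4$-factor $Q$ by adding to $Q_0$, modulo $2$, each of $Z_1, \ldots, Z_m$ that is vertex-disjoint from the other $m-1$. Fix a test $Y$, depending only on $Q$, with $|Y \cap Q| \leq \tau$. Since $mt = o(n)$, we have $|Y \setminus Q_0| = \Omega(n)$. Let $Q^- \subseteq Q$ be obtained from $Q_0$ by deleting the edges of all $2m$ cycles. For some constant $\beta > 0$, a.a.s. the following event occurs.
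\begin{enumerate}
\item [($*$)] The sample is sparse, and there is a test $Y$ with $|Y \cap Q^-| \leq \tau$ such that $Y \setminus Q_0$ meets at most $3\tau$ of the first $m$ cycles and at least $\beta m$ of the last $m$.
\end{enumerate}
Indeed, at most $2\tau$ of the first $m$ cycles were discarded, and each of the others that meets $Y \setminus Q_0$ contributes its own edge to $Y \cap Q$. The last $m$ cycles are independent of $Y$.

Now condition on the unordered sample, assumed sparse. This determines $Q^-$, which has at most $\tau$ vertices of degree below $3$. By (P2), it has at most $\tau + 1/\varepsilon$ components. If an edge lies outside $Y$, then the indicators of $A$ and $B$ at one end determine them at the other. So $(A,B)$ is determined by $Y \cap Q^-$ and two bits for each component of $Q^- \setminus Y$. Hence only $e^{O(\tau \log n)} = e^{o(m)}$ tests satisfy $|Y \cap Q^-| \leq \tau$. For each of them, a random ordering of the sample is as unbalanced as in ($*$) with probability $e^{-\Omega(m)}$. Thus ($*$) has probability $o(1)$, a contradiction.
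\end{proof}

\section{Convex subgraphs and ears} \label{sec::ears}

We turn to (S2). Here $J$ is either $\Gamma$, with $h = \Omega(1)$, or the graph $Q$ of Lemma~\ref{lem::factor}, with $h = (\log n)^{-10}$. In both cases $J$ is an $h$-expander and $\delta(J) \geq 4$.

The \emph{non-backtracking random walk} moves from a directed edge $uv$ to a uniformly chosen directed edge $vw$ with $w \neq u$. Its transition matrix $M$ is doubly stochastic. Given their first edges, a walk and its reversal have the same probability.

\begin{lemma} \label{lem::mixing}
There is an even integer $\ell = \ell_J \geq 2g$ with $\ell = O(h^{-2} \log n)$ such that, for $t \geq \ell/4$, every entry of $M^t$ is $(1 + o(1))/(2|E(J)|)$.
\end{lemma}

\begin{proof}
The operator $M$ maps the functions that depend only on the tail of an edge isometrically onto those that depend only on its head. It maps the orthogonal complement of the first space into that of the second, with norm at most $1/3$.

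Let $\phi$ be a unit vector of sum zero with $\|M^2 \phi\|^2 = 1 - \theta$. Then $M\phi$ is within squared distance $O(\theta)$ both of a function $\alpha$ of the tail and of a function $\beta$ of the head. Hence $\sum_{uv} (\alpha(u) - \beta(v))^2 = O(\theta)$. By Cheeger's inequality in the double cover, $M\phi$ is within squared distance $O(\theta/h^2)$ of a constant. As $M\phi$ has sum zero and squared norm at least $1 - \theta$, we get $\theta = \Omega(h^2)$. The lemma follows by iteration.
\end{proof}

Let $S_*$ be the union of the short cycles of $J$. For a subgraph $S \subseteq J$, let $J/S$ be the multigraph obtained by deleting $E(S)$ and identifying all vertices of $S$.

\begin{definition}
A subgraph $S$ with $S_* \subseteq S \subseteq J$ and $V(S) \neq V$ is \emph{$r$-convex} if $J/S$ has no cycle of length at most $r$. A \emph{port} of $S$ is an edge of $J$ with exactly one end in $S$. An \emph{ear} of $S$ is a path whose end edges are ports and whose inner vertices are exactly its vertices outside $S$. The two ends of an ear may coincide.
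\end{definition}

By (P3), $S_*$ is $g$-convex. We always have $r \geq \omega$, so convex subgraphs are induced, and distinct ports lead to distinct outside vertices.

\begin{lemma} \label{lem::convex}
Let $\omega \leq r \leq \omega^{14}$.
\begin{enumerate}
\item [\emph{(a)}] If $S$ is $r$-convex, then $|V(S)| \leq n e^{-\Omega(r)}$ and $J - V(S)$ has edge expansion $\Omega(h)$.
\item [\emph{(b)}] If $S$ is $\omega r$-convex, then there are $n e^{-O(r)}$ vertices outside $S$, called \emph{seeds}, such that adding any of them to $S$ as isolated vertices gives an $r$-convex graph.
\item [\emph{(c)}] If $S$ is $\omega r$-convex, then adding shortest paths to $S$ from any vertices within distance $r$ of $S$ gives an $r$-convex graph.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ has $p$ ports, then they lead to disjoint trees of depth $r/3$, so $n - |V(S)| \geq p e^{\Omega(r)}$. Also $\min\{|V(S)|, n - |V(S)|\} \leq p/h$. Since $1/h = e^{o(r)}$, the first claim in (a) follows; it does not use the upper bound on $r$. The graph $J - V(S)$ has minimum degree at least $3$. In it, a set $U$ with $|U| \leq \varepsilon n$ therefore sends out at least $0.8|U|$ edges, by (P2). A set with $\varepsilon n < |U| \leq n/2$ sends out at least $h|U| - d|V(S)| \geq h|U|/2$.

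For (b), only $o(n)$ vertices are within distance $r$ of $S$, by (a). Among the others, greedily choose vertices at mutual distance greater than $r$. For (c), the added paths form trees hanging from $S$. A cycle of length at most $r$ in the new quotient would give one of length at most $3r$ in $J/S$.
\end{proof}

The use of random walks and the Local Lemma to find disjoint paths in expanders goes back to Broder, Frieze, and Upfal~\cite{BFU}. We need the paths to stay far apart.

\begin{lemma} \label{lem::ears}
Let $\omega \leq r \leq \omega^{14}$ and let $S$ be $\omega r$-convex. Let $(a_i, b_i)$ be disjoint pairs of ports, and let $\ell \leq \ell_i \leq 2\ell$. Then there are internally disjoint ears $P_i$, of length $\ell_i$ and with end edges $a_i, b_i$, whose union with $S$ is $r$-convex.

Moreover, choose each $P_i$ independently as a non-backtracking random walk that leaves $S$ along $a_i$, conditioned on entering $S$ along $b_i$ with its $\ell_i$-th edge. If there are two pairs, then this choice succeeds with probability $1 - o(1)$, uniformly in $S$ and the ports.
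\end{lemma}

\begin{proof}
Put $m = \omega r/10$, and call the distance from a vertex to $S$ its \emph{depth}. A vertex of depth between $1$ and $4m$ has exactly one neighbour of smaller depth and none of equal depth. The unconditioned walk has the following properties for every $t > m$.
\begin{enumerate}
\item [(i)] From any start, the $t$-th edge ends at a given vertex with probability at most $3^{1-m}$. Indeed, at most three non-backtracking walks of length $m$ join two given vertices. For the union of four would contain at most one cycle by (P3), and each walk would be determined by the direction, if any, in which it uses that cycle.
\item [(ii)] From any start, and for any $j \leq 2m$, the $t$-th edge leads from depth $j+1$ to depth $j$ with probability at most $3^{-m}$. Indeed, each of the last $m$ steps must decrease the depth.
\item [(iii)] The probability that the $t$-th edge ends at a given vertex, summed over all outward ports as starting edges, is at most $d 3^{-m}$. This is (ii) with $j = 0$ for the reversed walks.
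\end{enumerate}
Choose the $P_i$ at random as in the statement. By Lemma~\ref{lem::mixing}, if a fixed stretch of at least a third of $P_i$ is deleted, then the law of the two remaining end segments is at most twice the law of two independent unconditioned walks.

Call a position on $P_i$ \emph{central} if it is more than $m$ steps from both ends. Let $A_i$ be the event that $P_i$ has a position of depth at most $2m$ that is more than $2m$ steps from both ends, or has two central positions, more than $m$ steps apart, within distance $r$ of each other. For $i \neq j$, let $A_{ij}$ be the event that central positions of $P_i$ and $P_j$ are within distance $r$.

Any two positions of $P_i$ lie outside some stretch of a third of its length. So (i) and (ii) give $\mathbb{P}(A_i) = O(\ell^2 d^r 3^{-m})$, and (iii) gives the same bound for $\sum_j \mathbb{P}(A_{ij})$. This bound is $o(1)$. By Lemma~\ref{lem::LLL} all these events can be avoided, and with two pairs they are avoided with probability $1 - o(1)$.

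Suppose that none occurs. Then no inner position lies in $S$. Take two positions, at least one of them inner, within distance $r$ of each other. If both are central, then they are at most $m$ steps apart on the same walk. Otherwise both have depth at most $2m$, so each is within $2m$ steps of an end of its walk. In either case the $P_i$ supply a non-backtracking walk between them in $J/S$, of positive length at most $4m$. As $J/S$ has girth greater than $4m + r$, the two vertices are distinct, and no other path of length at most $r$ joins them in $J/S$. This proves both disjointness and convexity.
\end{proof}

\begin{corollary} \label{cor::moderate}
If $S$ is $\omega^3$-convex and $\ell \leq m \leq n^{0.9}$, then any two ports of $S$ are the end edges of an ear of length $m$.
\end{corollary}

\begin{proof}
Write $m$ as a sum of integers from $[\ell, 2\ell]$. Add seeds, and use Lemma~\ref{lem::ears} to string them together between the two ports with ears of these lengths.
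\end{proof}

\section{Long paths in the $4$-factor} \label{sec::long}

In this section $J = Q$ and $\ell = \ell_Q$. Step (S3) is the following theorem. For the largest value of $m$, it gives a Hamilton path of $Q - V(S_0)$.

\begin{theorem} \label{th::long}
Let $S_0$ be $\omega^9$-convex and let $\ell \leq m \leq n - |V(S_0)| + 1$. Then any two ports $a, b$ of $S_0$ are the end edges of an ear of length $m$.
\end{theorem}

By Corollary~\ref{cor::moderate} we may assume that $m > n^{0.9}$. Let $j = n - |V(S_0)| + 1 - m$ be the number of vertices the ear should miss, and put $L = e^{\omega^9}$. We will colour edges red and blue so that the red edges form the ear. We first build a small structure that can merge all red cycles meeting it. We then colour the rest of $Q$ so that no red cycle avoids this structure.

\subsection{The absorbing structure}

Colour $a$ and $b$ red and all other ports of $S_0$ blue. We enlarge $S_0$ in five rounds, using Lemma~\ref{lem::convex}(b) and Lemma~\ref{lem::ears}. Each use divides the convexity parameter by $\omega$. Ears have length $\ell$ unless stated otherwise.

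\begin{enumerate}
\item \emph{Gates.} Add seeds $u_1, w_1, \ldots, u_q, w_q$, where $q = n e^{-O(\omega^8)}$, and call them \emph{terminals}. Join $u_i$ to $w_i$ by two ears, of lengths $\ell$ and $\ell+1$; these form the $i$-th \emph{gate}. Also join $w_i$ to $u_{i+1}$ by an ear, with indices modulo $q$. Let $R$ be the union of all these ears, so that $S_0 \cup R$ is $\omega^7$-convex. The fourth edge at a terminal is its \emph{outlet}. At each other vertex of $R$, colour one port red and one blue.

\item \emph{Switches.} The number $p$ of red ports is now at most $n e^{-\Omega(\omega^7)}$. Add $p$ seeds and a closed ear at each, obtaining even cycles $T_1, \ldots, T_p$. The graph is now $\omega^5$-convex. Label each $T_i$ as in Observation~\ref{obs::switch}, with $c = \ell/2$, and call $v_1$ and $v_{c+1}$ its \emph{access vertices}. At each vertex of $T_i$, colour one port red and one blue.

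\item \emph{Wires.} Add the following entirely red ears between red ports:
\begin{itemize}
\item for each $T_i$, the paths $P_3, \ldots, P_c$ of Observation~\ref{obs::switch};
\item for $i < p$, an ear from $v_{c+1}$ of $T_i$ to $v_1$ of $T_{i+1}$;
\item for each $i$, an ear from the $i$-th red port of $S_0 \cup R$ to $v_2$ of $T_i$.
\end{itemize}
Let $y$ be the far end of the wire that starts with $b$. Colour all ports at inner vertices of wires blue. The graph is now $\omega^4$-convex.

\item \emph{Spare vertices.} If $j \leq n e^{-\omega^4}$, add $j$ seeds. Otherwise use seeds and ears to build the following \emph{bypass}, attached through blue ports. It consists of a binary tree of depth $O(\log n)$, whose edges are ears and whose leaves are the access vertices, together with a chain $z_0, \ldots, z_{L^2}$ starting at its root $z_0$. Consecutive vertices of the chain are joined by two ears, of lengths $\ell$ and $\ell + 1$, and $z_{L^2}$ is joined to $y$ by an ear. The bypass has $O(\ell(p + L^2)) \leq j$ new vertices. In both cases, call the vertices added in this round \emph{spare}, and colour all edges at them blue. The graph is now $\omega^2$-convex.

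\item \emph{Links.} All current ports other than the $2q$ outlets are coloured. Their number is even, as all cuts of $Q$ are even. Pair them arbitrarily, and join each pair by an alternately coloured ear, of length $\ell$ or $\ell + 1$ as the two colours require.
\end{enumerate}

The resulting graph $S$ is $\omega$-convex. A red end edge of a link is the only red port at some vertex of a switch, so the red edges of links form a matching.

Let $W = V \setminus V(S)$ and $F = E(Q) \setminus E(S)$. In $F$, vertices of $W$ have degree $4$, inner vertices of links have degree $2$, terminals have degree $1$, and all other vertices have degree $0$. Every edge of $F$ has an end in $W$.

\subsection{Colouring the remaining edges}

We colour $F$ by applying the Local Lemma twice, first to split $F$ into paths and then to colour each path alternately. The following framework serves for both applications.

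A \emph{step} is a directed path consisting of two edges of $F$, possibly with one edge of a link between them. A \emph{rule} is a set of steps with weights in $[1/3, 1]$, invariant under reversal, that satisfies the following conditions.
\begin{enumerate}
\item [(R1)] The steps beginning with a given directed edge have total weight at most $1$.
\item [(R2)] For $v \in W$, the steps with middle vertex $v$ have weight at most $1/2$, and they form a connected graph on the four edges at $v$.
\end{enumerate}
A \emph{route} is a walk formed by a sequence of steps, each beginning with the last edge of the previous one. Its \emph{weight} is the product of the weights of its steps. Routes are non-backtracking walks in $Q - V(S_*)$, a graph of girth greater than $g$. Of any two consecutive steps, one has its middle vertex in $W$.

\begin{lemma} \label{lem::escape}
For every rule and every $t \geq L/2$, the routes of $t$ steps that begin with a given directed edge have total weight at most $1/n$.
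\end{lemma}

\begin{proof}
Let $M$ be the matrix of step weights, indexed by the directed edges of $F$. Its row sums $r_e$ and column sums $c_e$ are at most $1$, so $\|M\| \leq 1$. An outlet has $r_e = 0$ in one direction and $c_e = 0$ in the other. For a real vector $\phi$, put
$$
D = 2 \langle \phi, (I - M)\phi \rangle = \sum_{e,f} M(e,f) (\phi(e) - \phi(f))^2 + \sum_e (2 - r_e - c_e) \phi(e)^2.
$$
For an undirected edge $e$, let $\psi(e)$ be the Euclidean norm of the two values of $\phi$ on $e$. For $v \in W$, let $\chi(v)$ be the value of $\psi$ on one of the edges at $v$. By (R2), invariance under reversal, and the triangle inequality,
$$
\sum_{v \in W} \sum_{e \ni v} (\psi(e) - \chi(v))^2 = O(D).
$$
Hence $\sum_{uv \in E(Q[W])} (\chi(u) - \chi(v))^2 = O(D)$, and the sum of $\chi^2$ over the $2q$ ends of outlets in $W$ is $O(D)$. By Lemma~\ref{lem::convex}(a) and Cheeger's inequality, $\|\chi - \gamma\|^2 = O(D/h^2)$ for some constant function $\gamma$. The ends of the outlets then give $q \gamma^2 = O(D/h^2)$. Therefore
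$$
\|\phi\|^2 = O(D + \|\chi\|^2) = O(nD/(qh^2)).
$$
Thus $\langle \phi, M\phi \rangle \leq (1 - \kappa)\|\phi\|^2$ with $\kappa = e^{-O(\omega^8)}$, and so $\|(I + M)/2\|^2 \leq 1 - \kappa/2$. The vector $M^t \mathbf{1}$ is entrywise non-increasing in $t$, so it is at most $((I+M)/2)^t \mathbf{1}$. Its entries are therefore at most $2\sqrt{n}\, e^{-\kappa t/4} \leq 1/n$.
\end{proof}

Fix a rule and $r \in \{\omega^9, \omega^{10}\}$. Suppose that we have independent random variables, each with a \emph{support} of at most $L+1$ vertices, such that each vertex lies in at most two supports. Call a route \emph{bad} if it has $L$ steps, or if it has length greater than $\omega r$ and its ends either are within distance $r$ in $Q$ or lie in a common support. Call it \emph{critical} if it is bad and has no bad proper subroute.

\begin{lemma} \label{lem::avoid}
Suppose that each critical route $X$ is assigned an event, determined by the variables whose supports meet $X$, whose probability is at most the weight of $X$. Then with positive probability none of these events occurs.
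\end{lemma}

\begin{proof}
Each event involves $O(L)$ variables, and each support meets $O(L)$ edges. By Lemma~\ref{lem::LLL}, it is enough to show that the critical routes through a given edge $e \in F$ have total weight $o(L^{-2})$. Such a route consists of two routes starting from the two orientations of $e$. Fix their numbers of steps, in one of $O(L^2)$ ways.

If there are $L$ steps in all, then the total weight is at most $1/n$ by Lemma~\ref{lem::escape}. Otherwise one side has at least $t = \omega r/5$ steps. Fix the other side, and all but the last $t$ steps of this side; these choices have total weight at most $1$. The final vertex must be one of at most $4^{r+1} + 2L + 2$ vertices. By the girth, each is reached by at most one continuation, and that continuation has weight at most $2^{-\lfloor t/2 \rfloor}$. Since $r \geq \log L$, the total is $O(L^2/n) + e^{O(r) - \Omega(\omega r)} = o(L^{-2})$.
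\end{proof}

\begin{lemma} \label{lem::colour}
One can colour $F$ so that every non-terminal vertex meets equally many red and blue edges of $F$, and the red edges of $F$ and of the links together contain no cycle and no path of length $3L$.
\end{lemma}

\begin{proof}
At each $v \in W$ independently, split the four edges into two pairs uniformly at random. This variable has support $\{v\}$. At each inner vertex of a link, pair the two edges of $F$. The pairings decompose $F$ into trails.

Use the rule consisting of all two-edge paths in $F$, with weight $1/3$ if the middle vertex is in $W$ and weight $1$ otherwise. Take $r = \omega^{10}$. A closed route is longer than $g$ and hence bad, so the inner vertices of a critical route are distinct. The probability that the pairings follow such a route therefore equals its weight.

By Lemma~\ref{lem::avoid}, we can choose pairings that follow no bad route. Then $F$ is decomposed into a family $\mathcal{P}$ of paths of length at most $L$, with ends at terminals. Moreover:
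\begin{enumerate}
\item [(T)] A path of length at most $\omega^{10}$ in $Q - V(S_*)$ that joins two vertices of some $P \in \mathcal{P}$ is a subpath of $P$.
\end{enumerate}
Indeed, the segment of $P$ between these vertices has length at most $\omega^{11}$, and the girth exceeds $\omega^{10} + \omega^{11}$.

Now give each $P \in \mathcal{P}$ one of its two alternating colourings, independently and uniformly. This variable has support $V(P)$. Take $r = \omega^9$, and use the rule that gives weight $1/2$ to each step of the following two kinds:
\begin{itemize}
\item two edges of different members of $\mathcal{P}$ that meet at a vertex of $W$;
\item two edges of $F$ with a red edge of a link between them.
\end{itemize}
Consider a critical route of $s$ steps. Its first $s$ edges in $F$ lie on distinct members of $\mathcal{P}$. Otherwise some proper subroute would have both ends on one $P \in \mathcal{P}$. Not being bad, it would have length at most $\omega^{10}$, so it would lie in $P$ by (T). But no step of this rule lies in a single member of $\mathcal{P}$.

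Hence the route is entirely red with probability at most $2^{-s}$, which is its weight. By Lemma~\ref{lem::avoid}, we can choose the colouring so that no bad route is red. A red path of length $3L$, or a red cycle traversed repeatedly, made of edges of $F$ and of links, would contain a red route of $L$ steps.
\end{proof}

\subsection{Completing the path}

\begin{proof} [Proof of Theorem~\ref{th::long}]
Colour $F$ by Lemma~\ref{lem::colour}, and colour each switch $T_i$ alternately. Regard $S_0$ as a single vertex, whose red edges are $a$ and $b$. Only $R$ remains to be coloured. Each of its ears will alternate, and we need red degree $2$ at the terminals.

A gate has four outer edges, two at $u_i$ and two at $w_i$. Suppose that an odd number of them are red. Then the outer edges agree at one of $u_i, w_i$ and differ at the other. Start both ears of the gate at the former vertex, in the colour opposite to that of its outer edges. Their lengths differ by one, so they arrive in different colours. Both terminals get red degree $2$.

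Colour the ear from $w_q$ to $u_1$ alternately. For $i = 1, \ldots, q-1$, colour the ear from $w_i$ to $u_{i+1}$ so that the $i$-th gate has an odd number of red outer edges, and then colour that gate. At this point the $2\ell - 1$ inner vertices of the last gate have red degree $1$, and all other vertices except possibly $u_q$ and $w_q$ have even red degree. So the last gate also has an odd number of red outer edges, and we colour it too.

Now spare vertices have red degree $0$, and all other vertices have red degree $2$. Consider a red edge that is neither in $F$ nor in a link. It lies in a switch or a wire, or it lies in $R$ and is adjacent to a wire. Every wire ends on a switch, and each of the two strands of a switch contains an access vertex. So this edge is within distance $O(\ell^2)$ of an access vertex along its red cycle. By Lemma~\ref{lem::colour}, every red cycle therefore contains access vertices, and consecutive ones are $O(L)$ apart.

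This holds for all alternating colourings of the switches. Choose them to minimise the number of red cycles. If the two strands of a switch lay on different red cycles, then exchanging its colours would merge these cycles, by Observation~\ref{obs::switch}(b). So each switch has all its vertices on one red cycle. Consecutive switches are joined by wires, so there is only one red cycle. It corresponds to an ear $H$ of $S_0$ with end edges $a, b$ that misses exactly the spare vertices.

If there are $j$ spare vertices, then $H$ has length $m$. Otherwise $H$ is longer and there is a bypass. As $\ell L^2 = n^{o(1)}$ and $m > n^{0.9}$, there is an access vertex $x$ at distance $m - \ell L^2 - L^2/2 + O(L)$ from the start of $H$. Follow $H$ from $a$ to $x$, climb the tree to $z_0$, traverse the chain, go to $y$, and finish along the wire to $b$. If the longer ear is used in $i$ places of the chain, then this ear has length $m - L^2/2 + O(L) + i$. A suitable $0 \leq i \leq L^2$ makes it exactly $m$.
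\end{proof}

We will use the theorem in the following form. A \emph{cover} of a convex subgraph $S \subseteq Q$ is a non-empty family of disjoint paths in $\Gamma$ whose end edges are ports of $S$ and whose inner vertices are exactly the vertices of $S$.

\begin{corollary} \label{cor::cover}
Let $S \subseteq Q$ be $\omega^{10}$-convex with $|V(S)| \leq n^{1/3}$, and let $n^{0.9} \leq k \leq n$. Every cover of $S$ can be completed to a $k$-cycle by a set of edges of $Q - V(S)$ that depends only on the pairs of end edges of its paths.
\end{corollary}

\begin{proof}
Join the paths into one by Lemma~\ref{lem::ears}. This enlarges $S$ to an $\omega^9$-convex graph $S_0$ on at most $\sqrt{n}$ vertices. Close the path using an ear of length $k - |V(S_0)| + 1$ from Theorem~\ref{th::long}.
\end{proof}

\section{Spanning the cycle space} \label{sec::span}

It remains to carry out (S4). Fix $k$ with $3\ell_\Gamma \leq k \leq n$, and recall that $\ell_\Gamma = O(\log n)$. Call $k$ \emph{small} if $k \leq n^{0.9}$, and \emph{large} otherwise. Let $J = \Gamma$ for small $k$ and $J = Q$ for large $k$, and put $\ell = \ell_J$.

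For $\rho : E(J) \to \mathbb{F}_2$ and a walk or edge set $X$, write $\rho(X)$ for the sum of $\rho$ over the edges of $X$. Call $\rho$ \emph{flat} if this sum is the same for all $k$-cycles of $J$. Call $\rho$ \emph{trivial} if $\rho(uv) = \gamma + \pi(u) + \pi(v)$ for some $\gamma \in \mathbb{F}_2$ and $\pi : V \to \mathbb{F}_2$. Trivial functions are flat, and they vanish on $\CC^{\mathrm{even}}(J)$.

Choose a seed $z$ such that $S_* \cup \{z\}$ is $\omega^{13}$-convex. Let $B$ be the subgraph induced by the vertices within distance $\omega^{12}$ of $S_* \cup \{z\}$. It is $\omega^{12}$-convex by Lemma~\ref{lem::convex}(c), and it has at most $n^{1/3}$ vertices. Each of its components is a tree, or a short cycle with trees attached.

\begin{lemma} \label{lem::outside}
The graph $J$ has a $k$-cycle, and every flat $\rho$ agrees with a trivial function on $J - V(B)$.
\end{lemma}

\begin{proof}
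Let $v \notin V(B)$, so that $S_* \cup \{z,v\}$ is $\omega^{12}$-convex. For an edge $a$ at $z$ and an edge $b$ at $v$, let $P_{ab}$ be the conditioned random walk of length $\ell$ from Lemma~\ref{lem::ears}. If $a \neq a'$ and $b \neq b'$, then with probability $1 - o(1)$ independent walks $P_{ab}$ and $P_{a'b'}$ form a cycle $C$ of length $2\ell$ such that $S_* \cup C$ is $\omega^{11}$-convex.

Every such $C$ is the sum of two $k$-cycles. For small $k$, Corollary~\ref{cor::moderate} gives an ear of length $k - \ell$ from $z$ to $v$, and we close it with either half of $C$. For large $k$, use Lemma~\ref{lem::ears} to add to $C$ the paths of Observation~\ref{obs::switch}(a). The resulting $\omega^{10}$-convex graph has two covers with the same pairs of end edges and with sum $C$. Each consists of a spanning path of the parity switcher and a fixed spanning path of each short cycle, all extended by ports. Now apply Corollary~\ref{cor::cover}.

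Hence $\rho(P_{ab}) = \rho(P_{a'b'})$ with probability $1 - o(1)$. Since the two variables are independent, they equal a common constant with probability $1 - o(1)$. For any two pairs $(a,b)$, there is a third that differs from each in both coordinates. So the constant depends only on $v$; call it $\pi(v)$.

Let $uxv$ be a path in $J - V(B)$, and let $wx$ be a third edge at $x$. Condition each of $P_{a,xu}$ and $P_{a,xv}$ on having $wx$ as its last edge but one. By Lemma~\ref{lem::mixing} these events have probability $\Omega(1)$. After the conditioning, the first $\ell - 1$ edges of the two walks have the same law. Therefore $\pi(u) + \rho(ux) = \pi(v) + \rho(vx)$. So $\rho(ux) + \pi(u) + \pi(x)$ takes equal values on adjacent edges of $J - V(B)$, which is connected by Lemma~\ref{lem::convex}(a).
\end{proof}

\begin{lemma} \label{lem::inside}
If $\rho$ is flat and vanishes on every edge of $J - V(B)$, then it vanishes on $\CC(J)$.
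\end{lemma}

\begin{proof}
A \emph{crossing} is a path whose end edges are ports of $B$ and whose inner vertices lie in $B$. Every short cycle is the sum of two crossings. Every other cycle consists of crossings and edges of $J - V(B)$. So it suffices to prove that $\rho(P) = 0$ for each crossing $P$.

Suppose that $k$ is small. A crossing has length at most $g + 2\omega^{12} + 2 \leq \ell$. By Corollary~\ref{cor::moderate}, it can be completed to a $k$-cycle by edges of $J - V(B)$. Hence $\rho$ takes the same value on all crossings. Three branches at $z$ give three crossings with sum zero, so this value is $0$.

Suppose that $k$ is large. We colour the edges meeting $B$ so that every vertex of $B$ has two red and two blue edges, $P$ alternates, and every short cycle has a blue edge outside $P$. Start with the short cycles, each of which meets $P$ in a subpath or not at all. Colour that subpath alternately and the rest of the cycle blue, with one exception: if the subpath is a single vertex, colour one cycle edge at it red. The remaining edges at the vertices of the cycle can then be coloured as required. Continue outwards along the trees. At each new vertex at most one edge is already coloured, so this is always possible.

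The red edges form a cover of $B$, and they still do after the colours on $P$ are exchanged. Complete both covers to $k$-cycles by Corollary~\ref{cor::cover}. The values of $\rho$ on these cycles differ by $\rho(P)$, so $\rho(P) = 0$.
\end{proof}

To pass from $Q$ to $\Gamma$ we add the missing edges one at a time, as Heinig~\cite{Heinig} did for Hamilton cycles.

\begin{lemma} \label{lem::edge}
If $k$ is large, then every edge $uv \in E(\Gamma) \setminus E(Q)$ lies on a $k$-cycle whose other edges are in $Q$.
\end{lemma}

\begin{proof}
Add $u$ to $S_*$, together with a shortest path to $S_*$ if there is one of length at most $\omega^{12}$. The result is $\omega^{12}$-convex. Add $v$ in the same way, with $\omega^{11}$ in place of $\omega^{12}$, to get an $\omega^{11}$-convex graph $S$.

We colour the edges of $Q$ meeting $S$ so that $u$ and $v$ have red degree $1$ and the other vertices of $S$ have red degree $2$. Colour all short cycles blue. If $u$ and $v$ lie in the same component of $S$, then (P3), applied to this component together with $uv$, shows that the component has no cycle. It is then a path from $u$ to $v$, and we colour it blue as well. Extend the colouring outwards along the trees. The red edges together with $uv$ form a cover of $S$, and Corollary~\ref{cor::cover} applies.
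\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::main}]
By Lemma~\ref{lem::typical} we may assume that $G$ satisfies (P1)--(P3). All estimates above are uniform in $\Gamma$ and $k$. Choose $K$ so that $3\ell_\Gamma \leq K \log n$.

Any $\rho$ that vanishes on all $k$-cycles of $J$ is flat. By Lemmas~\ref{lem::outside} and~\ref{lem::inside}, it is the sum of a trivial function and a function that vanishes on $\CC(J)$. So it vanishes on $\CC^{\mathrm{even}}(J)$. By linear duality, $\CC^{\mathrm{even}}(J) \subseteq \CC_k(J)$. For even $k$ this is an equality. For odd $k$, the existence of a $k$-cycle gives $\CC_k(J) = \CC(J)$.

If $k$ is small, then $J = \Gamma$ and we are done. If $k$ is large, let $X \in \CC(\Gamma)$. For each edge of $X$ outside $Q$, add to $X$ the cycle from Lemma~\ref{lem::edge}. The sum lies in $\CC(Q)$, and it has even size if $k$ and $|X|$ are even. The statement for $\Gamma$ thus follows from the statement for $Q$.
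\end{proof}

\section{Concluding remarks and open problems} \label{sec::open}

The proof shows that the conclusion of Theorem~\ref{th::main} holds for every large $d$-regular graph satisfying (P1)--(P3). In this class the degree bound is almost exact. Let $d_1$ be the largest even integer not exceeding $d/2 + \sqrt{d-1}$. Take a random lift of the two-vertex multigraph with $d_1/2$ loops at each vertex and $d - d_1$ parallel edges, conditioned on being simple. The base graph has eigenvalues $d$ and $2d_1 - d$. By Bordenave's theorem~\cite{Bordenave}, the new eigenvalues a.a.s. have absolute value at most $2\sqrt{d-1} + o(1)$. So (P1) holds, and (P2) and (P3) follow from the counting in Lemma~\ref{lem::typical}. Yet the edges inside the two fibres form a disconnected regular subgraph of degree $d_1 > d/2 + \sqrt{d} - 3$.

For $\mathcal{G}_{n,d}$ itself we have only located the threshold between $d/2$ and $\lceil d/2 + \sqrt{d} \rceil$. Is it $d/2 + \Theta(\sqrt{d})$?

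We have made no attempt to optimise $K$. When $\Gamma = G$, an edge lies on about $(d-1)^k/(dn)$ cycles of length $k$, for $k$ of logarithmic order. It is natural to ask whether the $k$-cycles span as soon as they cover all edges, which should happen at $k = \log_{d-1}(n \log n) + O(1)$.

The conclusion of Theorem~\ref{th::main} fails for $d = 3$, $\Gamma = G$, and $k = n$. With probability bounded away from zero there is a triangle $xyz$, and a Hamilton cycle of a cubic graph uses $xy$ exactly when it uses the third edge at $z$. Our method needs a $4$-factor and says nothing about long cycles in cubic graphs. It also relies on the scarcity of short cycles, and it would be interesting to prove the theorem for degrees that grow with $n$.

\end{document}
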